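# A Short Proof that Submodular Reconfiguration Is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

*Submodular reconfiguration* asks whether one set can be turned into another by small changes while a submodular function stays at or above a threshold. Ohsaka and Matsuoka (WSDM 2022) introduced three versions of this problem and proved them PSPACE-complete, building on earlier hardness theorems for satisfiability reconfiguration. We give simpler proofs:

- We prove all three problems PSPACE-complete by one reduction that starts from a Turing machine. It assumes the hardness of no other reconfiguration problem, and its soundness is a two-case invariant.
- We replace the two separate analyses behind their $\max\{\frac12,(1-\kappa)^2\}$-approximation, where $\kappa$ is the total curvature, by one averaging argument. It gives the factor $1-\frac{\kappa}{2}$, which is exact for their algorithm.

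## 1 Introduction

This paper is about the following question:

> *How little machinery is needed to show that reconfiguration on a submodular function is PSPACE-hard?*

A hardness proof has to reconcile two kinds of motion. A step of a Turing machine runs forward and may rewrite several symbols of a configuration. A reconfiguration step is reversible and moves a single element. Existing proofs close this gap through intermediate problems, such as satisfiability, constraint logic, or string rewriting (see §2).

We close it with **three rows and a pointer**. The rows are arranged in a cycle, and each has room for one configuration. The row under the pointer must be completely filled, and of two consecutive filled rows, the second must hold the successor of the first. To run the machine, we fill the next row, advance the pointer, and empty the old row. The analysis only reads rows under the pointer, so it never has to interpret a half-finished step.

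**Table 1.** Routes to the hardness of submodular reconfiguration.

| route | problems passed through | gives |
|---|---|---|
| [14] | 3-SAT reconfiguration [5], then minimum vertex covers | MSReco, USReco[tjar] |
| [14] | monotone not-all-equal 3-SAT reconfiguration [2] | USReco[tar] |
| [16] followed by §4.1 | symmetric string rewriting, then one-symbol rewriting, then $H$-words, then maximum independent sets | all three |
| this paper | maximum independent sets | all three |

### 1.1 Our Contributions

**Hardness (§4).** We take the main theorem of Ohsaka and Matsuoka to be the PSPACE-completeness of their three problems [14, Theorems 4.2, 4.5, and 4.6], and we reprove it in full (Theorem 4.2). As in [14], the hard functions are given explicitly by a graph. The hardness proof uses only the definition of PSPACE.

**Approximability (§5).** We also simplify the proof of their principal algorithmic result [14, Theorem 5.1]. For the same algorithm we obtain the factor $1-\frac\kappa2\ge\max\{\frac12,(1-\kappa)^2\}$ (Theorem 5.1), which is a strict improvement for $0<\kappa<1$.

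**Inapproximability (§6).** Counting the edges of our graph recovers [14, Theorem 6.1]. We do not revisit the approximation algorithm or the oracle lower bounds that [14] gives for the unconstrained problems.

## 2 Related Work

**Reconfiguration Problems.** The general framework is due to Ito et al. [9]. Independent set reconfiguration is known to be PSPACE-hard through constraint logic [7], through satisfiability [5, 9], and through string rewriting [16]. The statement of our Lemma 4.3 is therefore known, and our contribution is its proof.

The closest work, and the simplest complete proof we know of, is by Wrochna [16]. He turns a machine into a symmetric rewriting system, splits its rules so that each changes one symbol, encodes the result by walks in a digraph $H$, and passes to independent sets. Each of the two middle stages needs auxiliary symbols and a map that decodes partly executed rules. We need neither stage. His longer proof also yields graphs of bounded bandwidth, which ours does not, and which the theorem of [14] does not require.

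Several of our ingredients are borrowed.

- Checking a computation locally goes back to Cook [4]. Overlapping windows and one clique per position both appear in [16].
- That backward steps are harmless for a deterministic machine is classical [12, 16].
- Guruswami et al. [6] use four redundantly encoded copies of a solution and a selector variable. Hirahara and Ohsaka [8] use a special symbol for entries in transition. Both works create an approximation gap in a problem already known to be PSPACE-hard. Our pointer and empty cells are elementary forms of these devices.
- Counting time modulo 3 is familiar from asynchronous cellular automata [13].
- In §4.1, counting covered edges and adding a cardinality term come from [14]. The passage between jumps and additions or removals comes from Kamiński et al. [11].

**Submodular Function Maximization.** Conforti and Cornuéjols [3] introduced total curvature to refine the analysis of the greedy algorithm. In [14], the factor $\frac12$ follows from a bound on greedy prefixes. The factor $(1-\kappa)^2$ takes a second argument, with a case distinction and two uses of a modular approximation [10]. We keep the prefix bound, which we reprove, and combine it with the standard comparison of marginal values under bounded curvature.

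## 3 Problem Formulation

**Preliminaries.** Let $[n]\triangleq\{1,\dots,n\}$. A function $f:2^{[n]}\to\mathbb R_+$ is *submodular* if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$. Equivalently, the marginal value $f(S\cup\{e\})-f(S)$ does not increase as $S\not\ni e$ grows. It is *monotone* if all marginal values are nonnegative.

The *total curvature* of a monotone submodular $f$ is the least $\kappa\in[0,1]$ such that
$$f([n])-f([n]\setminus\{e\})\ge(1-\kappa)f(\{e\})\qquad\text{for all } e\in[n].$$

Algorithms access $f$ through a value oracle. In statements about complexity classes, $f$ has a description that can be evaluated in polynomial time, such as a circuit, and its submodularity (and monotonicity, where required) is promised.

**Reachability Problems.** A tj step exchanges an element of a set for an element outside it. A tar step adds or removes one element. A tjar step is either of these. The *value* $f(\mathcal S)$ of a sequence $\mathcal S$ of sets is the least value of $f$ on its members, and its *length* is its number of steps. The following problems are from [14].

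**Problem 3.1 (MSReco).** The input is a monotone submodular $f$, sets $X$ and $Y$ of equal size, and a threshold $\theta$. Does some sequence of tj steps from $X$ to $Y$ have value at least $\theta$?

**Problem 3.2 (USReco[tar] and USReco[tjar]).** The input is a submodular $f$, sets $X$ and $Y$, and a threshold $\theta$. Does some sequence of tar steps (respectively, tjar steps) from $X$ to $Y$ have value at least $\theta$?

**Optimization Variant.** MaxMSReco has the input of MSReco without $\theta$, and asks for a tj sequence from $X$ to $Y$ of the largest value.

## 4 Hardness

This section proves the main theorem. Membership is routine, and its proof is in Appendix A.

**Observation 4.1.** *MSReco, USReco[tar], and USReco[tjar] belong to PSPACE.*

### 4.1 PSPACE-completeness of MSReco and USReco

**Theorem 4.2.** *MSReco, USReco[tar], and USReco[tjar] are PSPACE-complete.*

All three instances come from the graph in the next lemma, which we prove from scratch in §4.2.

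**Lemma 4.3.** *Let $L\in\mathrm{PSPACE}$. From a string $w$ one can compute in polynomial time a graph $G=(V,E)$ and maximum independent sets $X,Y$ such that $w\in L$ if and only if*

$(\ast)$ *some tj sequence of maximum independent sets leads from $X$ to $Y$.*

*Proof of Theorem 4.2.* Take $G,X,Y$ from Lemma 4.3. Let $k\triangleq|X|$, and let $m(S)$ be the number of edges with both ends in $S$. Define
$$f(S)\triangleq|E|-m(V\setminus S),\qquad g(S)\triangleq|S|+3f(V\setminus S),\qquad\theta\triangleq k+3|E|.$$
The function $f$ counts the edges that $S$ touches, so it is monotone and submodular. Complementation exchanges unions with intersections, so $g$ is submodular too. Both are nonnegative.

Deleting one end of every edge inside $S$ leaves an independent set, so $|S|-m(S)\le k$. Hence
$$g(S)=\theta+(|S|-k)-3m(S)\le\theta-2m(S).$$
Thus $g(S)=\theta-(k-|S|)$ if $S$ is independent, and $g(S)\le\theta-2$ otherwise. Each instance below is therefore equivalent to $(\ast)$.

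1. **MSReco on $(f,V\setminus X,V\setminus Y,|E|)$.** The sets of size $|V|-k$ that meet the threshold are the complements of the maximum independent sets. Complementation preserves tj steps.
2. **USReco[tjar] on $(g,X,Y,\theta)$.** The sets that meet the threshold are the maximum independent sets. They have equal size, so only tj steps can occur.
3. **USReco[tar] on $(g,X,Y,\theta-1)$.** The sets that meet the threshold are the independent sets of sizes $k$ and $k-1$. A tar sequence alternates between these sizes, so its successive sets of size $k$ are equal or one tj step apart. Conversely, a tj step from $S$ to $S'$ splits into two tar steps through $S\cap S'$.

Together with Observation 4.1, this proves the theorem. ∎

### 4.2 Three Rows and a Pointer

*Proof of Lemma 4.3.*

**The machine.** Take a deterministic one-tape machine for $L$, with tape alphabet $\Sigma$ and state set $Q$. We may assume that it clears its tape and returns to cell $0$ before accepting, and that it stands still forever once it has accepted or rejected. On input $w$ it stays within cells $0,\dots,N-1$, where $N\ge3$ is polynomial in $|w|$.

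Write a configuration as a word of length $N$ over $\Gamma\triangleq\Sigma\uplus(Q\times\Sigma)$, with the state attached to the scanned cell and positions taken modulo $N$. The next symbol in a cell depends only on that cell and its two neighbors. So there is a rule $\delta:\Gamma^3\to\Gamma$, chosen arbitrarily on triples with several heads, such that the map
$$F:\Gamma^N\to\Gamma^N,\qquad F(x)_i\triangleq\delta(x_{i-1}x_ix_{i+1}),$$
performs each step of the run on $w$.

Let $s$ be the initial configuration and $t$ the accepting one. Call any word $x\in\Gamma^N$ *good* if $F^r(x)=t$ for some $r\ge0$. Then $w\in L$ if and only if $s$ is good. Since $F(t)=t$,
$$x\text{ is good}\iff F(x)\text{ is good}.\tag{1}$$

**The graph.** Start with $k\triangleq3N+1$ disjoint cliques. One is the *pointer* $\{p_0,p_1,p_2\}$. The others are the *cells*
$$\{(j,i,\omega):\omega\in\Gamma^3\cup\{\bot\}\},$$
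one for each row $j\in\mathbb Z_3$ and position $i\in\mathbb Z_N$. We call $(j,i,\omega)$ *empty* if $\omega=\bot$ and a *window* otherwise. For all $j,i$ and all $abc,a'b'c'\in\Gamma^3$, add the following edges.

- **(E1)** Join $p_j$ to $(j,i,\bot)$.
- **(E2)** Join $(j,i,abc)$ to $(j,i+1,a'b'c')$ if $bc\ne a'b'$.
- **(E3)** Join $(j,i,abc)$ to $(j+1,i,a'b'c')$ if $\delta(abc)\ne b'$.

A *solution* is an independent set of size $k$. It has exactly one vertex in each of the $k$ cliques, so it is a maximum independent set. For $x\in\Gamma^N$, put
$$W_j(x)\triangleq\{(j,i,x_{i-1}x_ix_{i+1}):i\in\mathbb Z_N\}.$$
The edges have two consequences.

**(a)** *A solution containing $p_j$ contains $W_j(x)$ for a unique $x$, which we call its word.* Indeed, (E1) forces a window in every cell of row $j$. Let $x_i$ be the middle letter of the $i$-th window. By (E2), its outer letters are $x_{i-1}$ and $x_{i+1}$.

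**(b)** *The set $W_j(x)\cup W_{j+1}(y)$ is independent if and only if $y=F(x)$.* Indeed, it has no edge within a row. Since $j+2\ne j$ in $\mathbb Z_3$, rule (E3) relates the two rows in one direction only, and it requires exactly that $y_i=\delta(x_{i-1}x_ix_{i+1})$ for all $i$.

Let $I_j(x)$ be the solution made of $p_j$, $W_j(x)$, and all empty vertices of the other two rows. We output $G$ with $X\triangleq I_0(s)$ and $Y\triangleq I_0(t)$. This takes polynomial time.

**If $w\in L$, then $(\ast)$ holds.** From $I_j(x)$ we reach $I_{j+1}(F(x))$ by the following tj steps.

1. Replace the empty vertices of row $j+1$ by $W_{j+1}(F(x))$, one cell at a time.
2. Replace $p_j$ by $p_{j+1}$.
3. Replace $W_j(x)$ by empty vertices, one cell at a time.

Each set along the way has one vertex per clique and no empty vertex in the row under the pointer. Its windows are independent by (b), so it is a solution. If $F^r(s)=t$, then $3r$ such rounds lead from $X$ to $I_0(F^{3r}(s))=Y$.

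**If $(\ast)$ holds, then $w\in L$.** A tj step between two solutions changes the chosen vertex in exactly one clique. We check that it preserves whether the word is good.

1. *The clique is a cell.* The pointer stays in place. Each letter of the word is recorded in three windows and at most one of them changes, so the word is unchanged.
2. *The clique is the pointer.* The step exchanges $p_j$ and $p_{j+1}$ for some $j$, in one direction or the other. Let $x$ and $y$ be the words of the solutions containing $p_j$ and $p_{j+1}$, respectively. The solutions agree on all cells, so by (a) both contain $W_j(x)\cup W_{j+1}(y)$. By (b), $y=F(x)$, and (1) applies.

The word $t$ of $Y$ is good. Hence so is the word $s$ of $X$, and $w\in L$. ∎

**Remark 4.4.** The hard functions for USReco[tar] in [14] are, up to scaling, cut functions of multigraphs. Our instance can also be written with a cut function; see Appendix A.

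## 5 Approximability

We now turn from exact solutions to MaxMSReco. We describe the algorithm of Ohsaka and Matsuoka [14, Algorithm 2] and then determine its approximation factor.

### 5.1 Greedy Algorithm

Given $X$ and $Y$ of size $k$, let $R\triangleq X\cap Y$ and $d\triangleq k-|R|$. For $S\subseteq[n]\setminus R$, let $h(S)\triangleq f(R\cup S)-f(R)$.

1. Set $X_0\triangleq\emptyset$. For $i=1,\dots,d$, choose $x_i\in X\setminus(R\cup X_{i-1})$ to maximize $h(X_{i-1}\cup\{x_i\})$, and set $X_i\triangleq X_{i-1}\cup\{x_i\}$.
2. Build $Y_0,\dots,Y_d$ from $Y$ in the same way.
3. Return $\mathcal S=\langle S^{(0)},\dots,S^{(d)}\rangle$, where $S^{(i)}\triangleq R\uplus X_{d-i}\uplus Y_i$.

### 5.2 $(1-\frac\kappa2)$-Approximation for MaxMSReco

**Theorem 5.1.** *Let $f$ be monotone and submodular with total curvature $\kappa$. In $O(nk)$ time, the algorithm returns a tj sequence $\mathcal S$ from $X$ to $Y$ of length at most $k$ with*
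$$f(\mathcal S)\ge\left(1-\tfrac\kappa2\right)\min\{f(X),f(Y)\}.$$
*It is therefore a $(1-\frac\kappa2)$-approximation algorithm for MaxMSReco.*

*Proof.* The output is a tj sequence of length $d\le k$, and the algorithm examines $O(k^2)$ candidates. No sequence from $X$ to $Y$ has value above $\min\{f(X),f(Y)\}$, so only the displayed inequality needs proof. We may assume $d\ge1$.

By submodularity and the greedy choice, for $1\le i<d$,
$$h(X_{i+1})-h(X_i)\le h(X_{i-1}\cup\{x_{i+1}\})-h(X_{i-1})\le h(X_i)-h(X_{i-1}).$$
So $i\mapsto h(X_i)$ is concave and vanishes at $0$, which gives $h(X_i)\ge\frac id h(X_d)$. The same holds for $Y_i$, and therefore
$$h(X_{d-i})+h(Y_i)\ge\min\{h(X_d),h(Y_d)\}=\min\{f(X),f(Y)\}-f(R).\tag{2}$$

By submodularity, $f(\emptyset)\ge 0$, and the definition of $\kappa$, every marginal value of an element $e$ lies between $(1-\kappa)f(\{e\})$ and $f(\{e\})$. Let $A,B\subseteq[n]\setminus R$ be disjoint. Add the elements of $B$ one at a time, both to $A$ and to $\emptyset$. Comparing the gains gives $h(A\uplus B)\ge h(A)+(1-\kappa)h(B)$. Exchanging $A$ with $B$ and averaging the two inequalities yields
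$$h(A\uplus B)\ge\left(1-\tfrac\kappa2\right)\bigl(h(A)+h(B)\bigr).\tag{3}$$

By (2), (3), and $f(R)\ge0$,
$$f(S^{(i)})=f(R)+h(X_{d-i}\uplus Y_i)\ge\left(1-\tfrac\kappa2\right)\min\{f(X),f(Y)\}.\qquad∎$$

**Difficult Instance for the Algorithm.** The analysis cannot be improved at any curvature. The example is in Appendix A.

**Observation 5.2.** *For every $\kappa\in[0,1]$, there is an instance of total curvature $\kappa$ on which the algorithm, breaking ties by smallest index, attains exactly $1-\frac\kappa2$ times the optimal value.*

## 6 Inapproximability

The graph of §4.2 is sparse, which gives the following form of [14, Theorem 6.1]. Constant-factor PSPACE-hardness is known for related problems through probabilistically checkable proofs [6, 8]; here we only count edges.

**Theorem 6.1.** *For some constant $c>0$, approximating the optimal value of MaxMSReco on $n$ elements within a factor $1-\frac cn$ is PSPACE-hard. The same holds for the factor $1-\frac{1+\epsilon}{n^2}$, for every fixed $\epsilon>0$.*

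*Proof.* Apply §4 to a fixed PSPACE-complete language $L$ (see, e.g., [1]), and let $q\triangleq|\Gamma|^3+1$ be the size of a cell. Every vertex outside the pointer has degree at most $5q$, so $|E|\le5q(n-3)+3\le5qn$.

The instance $(f,V\setminus X,V\setminus Y)$ has optimal value $|E|$ if $w\in L$, and at most $|E|-1$ otherwise. For $c\triangleq\frac1{6q}$ we have $(1-\frac cn)|E|>|E|-1$, so the approximation distinguishes the two cases. For the second claim, choose $N$ large enough that $n\ge(1+\epsilon)/c$. ∎

## 7 Conclusion and Open Questions

One graph, read directly off a Turing machine, proves all three submodular reconfiguration problems PSPACE-hard. One averaging step determines the approximation factor of the greedy algorithm of [14]. Our arguments leave two questions unanswered.

- Can a different polynomial-time algorithm beat the factor $1-\frac\kappa2$ for MaxMSReco?
- Only the three pointer vertices of our graph have unbounded degree. Can they be replaced by a bounded-degree structure without lengthening the proof?

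## A Missing Proofs

*Proof of Observation 4.1.* A shortest valid sequence has fewer than $2^n$ steps. Guess it one step at a time, storing only the current set and a counter, and check each set against the threshold. This uses nondeterministic polynomial space, and NPSPACE = PSPACE by Savitch's theorem [15]. ∎

*Proof of Remark 4.4.* Use the notation of §4.1. Give each edge of $G$ weight $3$. Add vertices $z$ and $z'$, and join each $v\in V$ to $z$ with weight $3\deg_G(v)$ and to $z'$ with weight $2$. Join $z$ to $z'$ with weight $M$, one more than the sum of all other weights. For $S\subseteq V$, the cut defined by $S\cup\{z\}$ has weight
$$M+3\Bigl(\sum_{v\in S}\deg_G(v)-2m(S)\Bigr)+3\sum_{v\in V\setminus S}\deg_G(v)+2|S|=M+2g(S).$$
A cut that does not separate $z$ from $z'$ has weight below $M$. With threshold $M+2(\theta-1)$, a tar sequence from $X\cup\{z\}$ to $Y\cup\{z\}$ can therefore never remove $z$ or add $z'$. So this instance is equivalent to $(g,X,Y,\theta-1)$. The weights are polynomially bounded integers and can be replaced by parallel edges. ∎

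*Proof of Observation 5.2.* On the ground set $\{a_1,a_2,b_1,b_2\}$, define
$$f(S)\triangleq(1-\kappa)|S|+\kappa\cdot\bigl|\{i\in\{1,2\}:S\cap\{a_i,b_i\}\ne\emptyset\}\bigr|.$$
This function is monotone and submodular. Each singleton has value $1$, and removing one element from the ground set loses $1-\kappa$, so the total curvature is $\kappa$.

Let $X\triangleq\{a_1,a_2\}$ and $Y\triangleq\{b_1,b_2\}$, both of value $2$. The algorithm passes through $\{a_1,b_1\}$, of value $2-\kappa$. The sequence through $\{a_1,b_2\}$ has the optimal value $2$. ∎
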